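# Blocked clauses hold in maximal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiesl, Suda, Seidl, Tompits and Biere proved that blocked clauses are redundant in first-order logic without equality, and that equality-blocked clauses are redundant in first-order logic with equality. We give one short proof of both theorems. Take a model of the other clauses and make the blocking literal's signed predicate true on a maximal set of tuples. The blocked clause then holds.

## 1. Previous results and what is new

Blocked clauses were introduced in propositional logic by Kullmann [2]. Kiesl et al. [1] lifted them to first-order logic. Their main result is that such clauses are redundant, both without equality [1, Theorem 5] and with equality [1, Theorem 8].

Their proof passes to finite sets of ground instances by Herbrand's theorem, and repairs false instances of the blocked clause by flipping atoms. One repair can break another instance, so the repairs are iterated and shown to terminate. With equality, the argument is developed a second time. This version adds the equality axioms, obtains an assignment satisfying all their instances by compactness, and flips whole equivalence classes of atoms.

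Kiesl and Suda [3] derive the equality-free theorem from a more general principle, *implication modulo resolution*; see also [4]. The flipping argument then moves into the proof of that principle. Vukmirović, Blanchette and Heule [5] adapt blocked-clause elimination to superposition. The flipping proofs are the simplest I know for the full result of [1].

Direct model constructions are known for related statements. Blanchette and Vukmirović [6, Section 5] give one for a higher-order variant of blocking, defined by binary flat resolvents and additional side conditions. Achammer, Hetzl and Schmidt [7] construct explicit witnesses for clause deletion in the SCAN algorithm. For the general notion of [1], however, a model cannot always be repaired by redefining the predicate with a formula (Example 1 below).

**What is new** is a single proof of both redundancy theorems, at full strength, by a maximality argument.

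- Maximality removes the repair procedure. We never have to consider how a repair affects other instances of the blocked clause, so we need neither a termination argument nor a reduction to finitely many instances.
- We change a relation at one tuple of domain elements, so equality takes care of itself. We need neither equality axioms nor equivalence flipping.

The proof uses only Zorn's lemma and, in the equality-free case, the existence of a most general unifier (mgu) for unifiable terms. On countable domains a greedy construction replaces Zorn's lemma.

The ingredients have precedents. Extracting a resolvent from a failed flip is the basic idea of blocking [1, 2]. Step 1 below is the standard argument that universal theories have minimal or maximal models, known from work on circumscription [8, 9]. Justifying a constraint by looking at an extremal solution also underlies dominance reasoning [10]. To my knowledge, these have not previously been combined to prove the theorems of [1].

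## 2. Definitions and statement

A clause is a finite multiset of literals, read as a universally quantified disjunction. The symbol $\approx$ is always interpreted as identity. Let $F$ be a set of clauses, possibly infinite, let $C$ be a clause, and put $G=F\setminus\{C\}$. As in [1], $C$ shares no variables with the clauses of $G$. The clause $C$ is *redundant* with respect to $F$ if $G$ and $G\cup\{C\}$ are both satisfiable or both unsatisfiable.

Write
$$C=L\lor C',\qquad L=Q(\mathbf t).$$
Here $Q$ is $P$ or $\neg P$, for an $n$-ary predicate symbol $P$ other than $\approx$, and $\mathbf t$ is an $n$-tuple of terms. Let $\overline Q$ be the same predicate with the opposite sign. For tuples, $\mathbf z\not\approx\mathbf t$ abbreviates $z_1\not\approx t_1\lor\dots\lor z_n\not\approx t_n$.

Consider any way of writing a clause $D\in G$ as
$$D=\overline Q(\mathbf s_1)\lor\dots\lor\overline Q(\mathbf s_k)\lor D',\qquad k\ge1. \tag{1}$$
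Both $C'$ and $D'$ may contain further occurrences of $P$, of either sign.

- The corresponding *flat $L$-resolvent* is
$$\mathbf z\not\approx\mathbf t\ \lor\ \mathbf z\not\approx\mathbf s_1\lor\dots\lor\mathbf z\not\approx\mathbf s_k\ \lor\ C'\lor D', \tag{2}$$
where $\mathbf z$ is a tuple of distinct fresh variables. This is the definition in [1], with the trivial unifier of the flattened literals applied.
- If $\mathbf t,\mathbf s_1,\dots,\mathbf s_k$ have an mgu $\sigma$, the corresponding *$L$-resolvent* is $(C'\lor D')\sigma$.

The clause $C$ is *equality-blocked* by $L$ in $F$ if all its flat $L$-resolvents are valid. It is *blocked* by $L$ in $F$ if all its $L$-resolvents are valid.

**Theorem** ([1, Theorems 8 and 5]). *The clause $C$ is redundant with respect to $F$ in each of the following cases:*

*(a) $C$ is equality-blocked by $L$ in $F$;*

*(b) $C$ is blocked by $L$ in $F$, and $\approx$ occurs in neither $F$ nor $C$.*

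## 3. Proof

Let $M$ be a model of $G$, with domain $A$. It suffices to find a model of $G\cup\{C\}$.

In case (b), take $M$ to be a term model: $A$ is the set of ground terms (add a constant if there is none), and every ground term denotes itself. To obtain one, give each ground atom its truth value in the original model. All ground instances of $G$ remain true, so the result is a model of $G$.

For $R\subseteq A^n$, let $M_R$ be $M$ with $P$ reinterpreted so that $Q$ holds exactly on $R$. The values of terms do not depend on $R$. Call $R$ *good* if $M_R\models G$.

**Step 1: there is a maximal good set.** The model $M$ itself provides a good set. Let $U$ be the union of a nonempty chain of good sets. Under a fixed variable assignment, a clause of $G$ tests $P$ on only finitely many tuples. Some member $S$ of the chain agrees with $U$ on these tuples. The clause is true in $M_S$ under this assignment, hence also in $M_U$. So $U$ is good, and Zorn's lemma gives a good set $R$ that is maximal under inclusion.

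**Step 2: $M_R$ satisfies $C$.** Suppose $C$ is false in $M_R$ under an assignment $\beta$, and let $\mathbf a$ be the value of $\mathbf t$. Then $\mathbf a\notin R$. By maximality, some $D\in G$ is false in $M_{R\cup\{\mathbf a\}}$ under some assignment. Since $C$ and $D$ share no variables, we may take this assignment to be $\beta$ as well.

Since $R$ is good, at least one literal of $D$ is true in $M_R$ under $\beta$. Every such literal becomes false when $\mathbf a$ is added to $R$, so it has the form $\overline Q(\mathbf s)$ with $\mathbf s$ of value $\mathbf a$. Write $D$ as in (1), listing exactly these true literals and leaving the false ones in $D'$. Then, in $M_R$ under $\beta$,
$$\mathbf t,\mathbf s_1,\dots,\mathbf s_k\ \text{ all have value }\mathbf a,\qquad\text{and}\qquad C'\lor D'\ \text{ is false.}$$

In case (a), assigning $\mathbf a$ to $\mathbf z$ makes the flat $L$-resolvent (2) false.

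In case (b), $\beta$ is a ground substitution on the variables of $C$ and $D$, and it unifies $\mathbf t,\mathbf s_1,\dots,\mathbf s_k$. It therefore factors through their mgu $\sigma$, and the false ground clause $(C'\lor D')\beta$ is an instance of the $L$-resolvent $(C'\lor D')\sigma$.

In both cases a valid clause fails in $M_R$, a contradiction. Hence $M_R\models G\cup\{C\}$. ∎

## 4. Remarks

The proof above is complete, and nothing in this section is needed for it.

### What the same proof also gives

**Corollary.**

1. *The theorem remains true if the relevant resolvents are only required to be consequences of $G$, rather than valid.*
2. *In case (a), every model of $G$ becomes a model of $G\cup\{C\}$ after changing only the interpretation of $P$. In particular, the two sets have models of exactly the same cardinalities. One such change works simultaneously for all clauses that are equality-blocked against $G$ by a literal of the form $Q(\dots)$.*

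*Proof.* For part 1, Step 2 uses only that the resolvents hold in $M_R$, which is a model of $G$. For part 2, the model $M$ in case (a) is arbitrary, and the choice of $R$ depends only on $M$, $G$ and $Q$. ∎

Without equality, part 1 is the principle of implication modulo resolution of [3]. So the proof also replaces the proof of that principle.

### Countable domains do not need Zorn's lemma

Suppose $A$ is countable, and enumerate $A^n$ without repetition as $\mathbf a_0,\mathbf a_1,\dots$. Decide membership in $R$ in this order. Put $\mathbf a_i$ in $R$ exactly when some good set contains $\mathbf a_i$ and agrees with all earlier decisions.

By induction, every finite initial sequence of decisions is matched by a good set. A clause under an assignment tests only finitely many tuples, so $R$ is good. If a good set $S$ properly contained $R$, the first tuple in $S\setminus R$ would have been put in $R$. Thus $R$ is maximal.

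### Two shortcuts that fail

**Example 1: Step 1 cannot be replaced by a defining formula.** Let
$$G=\{\neg P(u,v)\lor\neg P(v,u)\},\qquad C=P(x,y)\lor P(y,x)\lor x\approx y.$$
Then $C$ is equality-blocked by $P(x,y)$. To check this, suppose all disequations in a flat resolvent are false. If one literal of the partner was resolved, the remaining one has the opposite truth value to $P(y,x)$. If both were resolved, then $x\approx y$ holds.

Take the model of $G$ on $\{0,1\}$ with $P$ empty. Every relation definable in it without parameters, even in fixed-point or second-order logic, is invariant under exchanging $0$ and $1$. But an interpretation of $P$ satisfying $G\cup\{C\}$ contains exactly one of $(0,1)$ and $(1,0)$. So no such definition repairs the model.

**Example 2: case (b) cannot start from an arbitrary model.** Let
$$G=\{\,P(c,c),\quad \neg P(c,f(w)),\quad \neg P(u,v)\lor P(f(u),f(v))\,\},$$
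$$C=\neg P(f(x),f(y))\lor P(x,y).$$
Then $C$ is blocked by its first literal, since the only resolvent, up to renaming, is $P(u,v)\lor\neg P(u,v)$. The set $G$ has a model on $\{0,1\}$: take $c=0$, let $f$ be constantly $1$, and let $P$ be the identity relation.

In any model of $G\cup\{C\}$, the atom $P(f^i(c),f^i(c))$ is true for every $i$. For $i<j$, the atom $P(f^i(c),f^j(c))$ is false, since otherwise $i$ applications of $C$ would give $P(c,f^{j-i}(c))$. Hence the elements $f^i(c)$ are pairwise distinct, and the model is infinite. Thus adding a blocked clause can destroy finite satisfiability, whereas adding an equality-blocked clause cannot.
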